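# De Rham representations and the Kummer tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the $p$-adic monodromy theorem: every de Rham representation is potentially semi-stable, for every $p$ and every perfect residue field. Like Colmez and Fargues–Fontaine, we start from the classification of vector bundles on the curve, a statement in which no Galois group appears. We then treat the Galois action by two elementary arguments. The first deduces Sen's theorem on $C$-admissible representations from Ax's lemma, without ramification groups or Lie theory. The second handles extensions by expanding periods in rational powers of $u=[\pi^\flat]$ and comparing the denominators of the exponents.

## Contents

Introduction
1. Recollections and notation
2. $C$-admissible representations
3. The rings $\mathbf B_I$
4. De Rham cocycles
5. $p$-adic monodromy

Diagram of rings and index of notation

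Bibliography

## Introduction

### 0.1. Generalities and notation

Let $k$ be a perfect field of characteristic $p$, let $F=W(k)[1/p]$, and let $K/F$ be a totally ramified extension of finite degree $e$. Write $G_K=\mathrm{Gal}(\overline K/K)$, and let $C$ be the completion of $\overline K$, with $v(p)=1$. Our subject is the following theorem, conjectured by Fontaine.

**Theorem 0.1.** *If $V$ is a de Rham representation of $G_K$, there is a finite extension $L/K$ such that $V|_{G_L}$ is semi-stable.*

The first proof is Berger's [Be02, Théorème 0.7]. It uses the overconvergence of $(\varphi,\Gamma)$-modules [CC98] to attach a $p$-adic differential equation to $V$. It then applies the local monodromy theorem of André, Kedlaya and Mebkhout [An02, Ke04, Me02], which has since received a geometric proof [ABLRS].

Colmez [Co08] and Fargues–Fontaine [FF18, Chapter 10] avoid differential equations. Their approach has three steps, summarized in the introduction of [Oh13].

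1. A theorem of Dieudonné–Manin type gives a basis in which $\varphi$ is constant and $G_K$ acts by block triangular matrices.
2. Sen's theorem makes the diagonal blocks trivial on an open subgroup of inertia.
3. A statement of the type $H^1_g=H^1_{\rm st}$ removes the remaining blocks.

We follow this plan, and we quote step 1 (Theorem 1.4). It is our one deep input. The simplification lies in steps 2 and 3, which we prove in full from Ax's lemma, the field of norms of the Kummer tower, and basic properties of Fontaine's rings. These proofs need no $(\varphi,\Gamma)$-modules, normalized traces, ramification filtrations or local duality. They do not use Tate's computation of $H^i(G_K,C(j))$ either.

In the next two paragraphs $k$ is algebraically closed.

### 0.2. $C$-admissible representations

**Theorem 0.2 (Sen).** *A $C$-admissible $p$-adic representation of $G_K$ has finite image.*

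This is the weight zero case of Theorem 0.1. Sen's proof [Se73] rests on his comparison of the ramification and Lie filtrations of a $p$-adic Lie extension [Se72]. The proof in [Be02, §5.6] rests on Tsuzuki's theorem.

We measure a finite extension by the largest valuation of an element of trace $1$. This measure is additive in towers. Along the tower cut out by the representation, we show that the measures of the layers are bounded, and also that they must double at regular intervals.

Approximating periods by algebraic numbers and taking traces goes back to Tate and Sen. Qiu and Yu [QY26, Lemmas 4.25–4.26] use Ax's lemma to bound differents in a geometric setting, in a way close to the first inequality of Proposition 2.2. It is the second inequality of that proposition that replaces ramification theory.

### 0.3. Extensions and the Kummer tower

Let $\mathbf B^+=\bigcap_n\varphi^n(\mathbf B^+_{\rm cris})$. Let $\pi$ be a uniformizer of $K$, let $u=[\pi^\flat]$, and let $X$ be an indeterminate on which $\varphi$ and $G_K$ act as on $\log u$.

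**Theorem 0.3.** *Let $c:G_K\to\mathbf B^+[X]^n$ be a continuous cocycle with $\varphi(c_g)=\Phi c_g$ for some $\Phi\in\mathrm{GL}_n(\mathbf Q_p)$. If $c$ is a coboundary in $\mathbf B^+_{\rm dR}[X]^n$, then $c_g=(g-1)y$ for some $y\in\mathbf B^+[X]^n$ with $\varphi(y)=\Phi y$.*

This is a version of Colmez's statement in step 3. To prove it, we solve $c_g=(g-1)y$ to finite order in $\mathbf B_{\rm dR}^+$ by finite sums of $X$ and of powers $u^a$, with $a\in\mathbf Z[1/p]$. Let $\tau\in G_K$ multiply $u$ by $[\varepsilon]$. The leading terms of the $(\tau-1)u^a$ cannot cancel between different classes $a \bmod \mathbf Z$. This bounds the approximate solutions uniformly in the order, and the Schwarz lemma makes them converge.

The coordinate $u$ and the derivation $u\,d/du$ come from Breuil [Br97, Br99]. Comparing denominators in the Kummer tower is the idea behind Le Borgne's sharp form of Ax's lemma [LB10]. Hahn series were used in slope theory by Kedlaya [Ke08]. Two further ideas are taken from [Be02, §§3.1, 4.1]: Frobenius improves convergence, and the logarithm supplies the one primitive missing on an annulus. No result of [Be02] is used.

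### 0.4. Plan of the article

Chapter 1 states the results that we quote. Chapter 2 proves Theorem 0.2, which is Theorem 2.3. Chapter 3 introduces expansions in powers of $u$, and Chapter 4 uses them to prove Theorem 0.3, which is Theorem 4.5. Chapter 5 proves Theorem 0.1.

## 1. Recollections and notation

This chapter gathers the known facts that we need. A representation is de Rham, or potentially semi-stable, if and only if its restriction to inertia is [Fo94b, 5.1.5]. **We therefore assume from now on that $k$ is algebraically closed.** Every finite extension of $K$ is then totally ramified.

### 1.1. The fields $C$ and $C^\flat$

**Proposition 1.1 (Ax [Ax70]).** *Let $L/K$ be finite and let $x\in C$ satisfy $v(gx-x)\ge m$ for all $g\in G_L$. Then $v(x-a)\ge m-2$ for some $a\in L$.*

Ax's constant is $p/(p-1)^2\le2$. His statement for $\overline K$ extends to $C$ by density.

Let $C^\flat$ be the tilt of $C$, with valuation $v(\xi)=v(\xi^{(0)})$. Choose $\varepsilon=(1,\zeta_p,\dots)$ and $\pi^\flat=(\pi,\pi^{1/p},\dots)$ in $C^\flat$. Thus $v(\varepsilon-1)=p/(p-1)$ and $v(\pi^\flat)=1/e$. Define $\kappa:G_K\to\mathbf Z_p$ by $g(\pi^\flat)=\varepsilon^{\kappa(g)}\pi^\flat$. This map is onto because the polynomials $T^{p^n}-\pi$ are irreducible. Fix $\tau$ with $\kappa(\tau)=1$, and let $H$ be the stabilizer of $\pi^\flat$.

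**Proposition 1.2 (Fontaine–Wintenberger [Wi83]; see [Br99]).** *The separable closure of $k((\pi^\flat))$ in $C^\flat$ is dense, and $H$ maps isomorphically onto its Galois group over $k((\pi^\flat))$.*

### 1.2. The ring $\mathbf B_{\rm dR}$ and its subrings

Let $\mathbf A=W(\mathcal O_{C^\flat})$ and $t=\log[\varepsilon]$. For $a\in\mathbf Z[1/p]$ put $u^a=[(\pi^\flat)^a]$, so that $g(u^a)=[\varepsilon^{a\kappa(g)}]u^a$. Let $E=E(u)$ be the minimal polynomial of $\pi$ over $F$, evaluated at $u$. Both $E$ and $([\varepsilon]-1)/([\varepsilon^{1/p}]-1)$ generate the kernel of $\theta:\mathbf A\to\mathcal O_C$, and $\mathbf B^+_{\rm dR}=\varprojlim\mathbf A[1/p]/E^m$. We have $\mathbf B_{\rm dR}^{G_K}=K$.

For $s>0$ and $x=\sum_np^n[\xi_n]\in\mathbf A[1/pu]$, put
$$v_s(x)=\min_n\,(n+s\,v(\xi_n)).$$
This is a $G_K$-invariant valuation; in particular $v_s(xy)=v_s(x)+v_s(y)$. It is concave in $s$, and $v_s(\varphi x)=v_{ps}(x)$. For example, $v_s(E)=\min(1,s)$.

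Let $\mathbf B^+_s$ be the completion of $\mathbf A[1/p]$ for $v_s$. These rings increase with $s$, and $\varphi(\mathbf B_s^+)=\mathbf B^+_{s/p}$. Their intersection, with the topology given by all the $v_s$, is $\mathbf B^+=\bigcap_n\varphi^n(\mathbf B^+_{\rm cris})$. The group $G_K$ acts continuously on it, and it maps continuously to each Banach space $\mathbf A[1/p]/E^m$. For all this see [FF18, Chapters 1–2].

**Proposition 1.3.**

1. *We have $\mathbf B^+\cap E^m\mathbf B^+_{\rm dR}=E^m\mathbf B^+$.*
2. *Let $x\in\mathbf B^+[1/t]$ satisfy $\varphi^h(x)=p^ax$, with $h\ge1$ and $a\in\mathbf Z$. Suppose $\varphi^n(x)\in\mathbf B^+_{\rm dR}$ for all $n\ge0$. Then $x\in\mathbf B^+$. Moreover $x=0$ if $a<0$, and $x\in\mathbf Q_{p^h}$ if $a=0$.*

*Proof.* For (1), write an element of the left side as $\lim x_n$ with $x_n\in\mathbf A[1/p]$. Then $x_n=p^{k_n}a_n+E^mb_n$ with $a_n\in\mathbf A$, $b_n\in\mathbf A[1/p]$ and $k_n\to\infty$. The $b_n$ converge because the $v_s$ are valuations. Statement (2) is [Fo94a, 5.3.7] together with [FF18, §4.1]. ∎

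Let $X$ be an indeterminate, with $g(X)=X+\kappa(g)t$ and $\varphi(X)=pX$. Then $\mathbf B_{\rm st}=\mathbf B_{\rm cris}[X]$. So $V$ is semi-stable as soon as $\mathbf B^+[1/t][X]\otimes_{\mathbf Q_p}V$ has a basis fixed by $G_K$.

### 1.3. Lattices and Frobenius

**Theorem 1.4 (Kedlaya, Fargues–Fontaine).** *Let $V$ be a $\mathbf Q_p$-vector space of dimension $d$, and let $\Lambda$ be any $\mathbf B^+_{\rm dR}$-lattice in $\mathbf B_{\rm dR}\otimes V$. There is a basis $\mathbf b$ of $\mathbf B^+[1/t]\otimes V$ which is also a basis of $\Lambda$ and satisfies*
$$\varphi(\mathbf b)=\mathbf b\,\Phi,\qquad \Phi=\mathrm{diag}(\Phi_1,\dots,\Phi_r)\in\mathrm{GL}_d(\mathbf Q_p),\qquad \Phi_i^h=p^{a_i},$$
*for some integers $h\ge1$ and $a_1<\dots<a_r$.*

This is the classification of vector bundles [FF18, Théorème 8.2.10], a form of the Dieudonné–Manin theorem of [Ke04]. It is applied to the bundle which equals $V\otimes\mathcal O$ away from $\infty$ and has completion $\Lambda$ at $\infty$. That bundle comes from a sum $D$ of standard simple isocrystals. We obtain a $\varphi$-equivariant isomorphism $\mathbf B^+[1/t]\otimes D\simeq\mathbf B^+[1/t]\otimes V$ which carries $\mathbf B^+_{\rm dR}\otimes D$ to $\Lambda$, and $\mathbf b$ is the standard basis of $D$.

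## 2. $C$-admissible representations

In this chapter we prove Sen's theorem, using only Proposition 1.1.

### 2.1. Elements of trace one

For finite extensions $L\supset L'$ of $K$, put
$$\Delta(L/L')=\min_{z\in L^\times}\bigl(v(\mathrm{Tr}_{L/L'}z)-v(z)\bigr)\ \ge 0 .$$
The minimum exists because $v$ is discrete on $L$. Equivalently, $-\Delta(L/L')$ is the largest valuation of an element of trace $1$.

**Lemma 2.1.** *The function $\Delta$ is additive in towers. It is positive on every nontrivial Galois extension of $p$-power degree.*

*Proof.* Transitivity of the trace gives $\Delta(L/L'')\ge\Delta(L/L')+\Delta(L'/L'')$. Multiplying elements of trace $1$ gives the reverse inequality.

For $z\in L^\times$, the residue class of $g(z)/z$ defines a homomorphism $\mathrm{Gal}(L/L')\to k^\times$. On a $p$-group it is trivial. Hence $\mathrm{Tr}(z)/z$ has residue class $[L:L']=0$. ∎

**Proposition 2.2.** *Let $j\ge1$, let $\rho:G_K\to\mathrm{GL}_d(\mathbf Z_p)$ be a continuous representation, and let $M\in1+p^j\mathrm M_d(\mathcal O_C)$ satisfy $g(M)=M\rho(g)$ for all $g$. Let $K_n$ be the field cut out by $\rho \bmod p^n$. If $n\ge j$ and $m=n+j$, then*
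$$\Delta(K_m/K_n)\le2d^2\qquad\text{and}\qquad\Delta(K_{m+2}/K_n)\le2^{d^2}\Delta(K_{m+2}/K_m).$$

*Proof.* For $g\in G_{K_n}$ we have
$$g(M)-M\equiv\rho(g)-1\pmod{p^m}.$$
The right side is additive in $g$ modulo $p^m$, since $2n\ge m$. Requiring its entries to vanish one after another gives a tower of $d^2$ steps from $K_n$ to $K_m$.

Consider one step $L/L'$. There are an entry $x$ of $M$ and a homomorphism $\chi:G_{L'}\to\mathbf Z/p^m$ with kernel $G_L$ such that $gx-x\equiv\chi(g)\pmod{p^m}$ on $G_{L'}$. So $L/L'$ is cyclic of some degree $p^b$, with a generator $\sigma$ such that $\chi(\sigma)=p^{m-b}$.

Suppose that $a\in L$ satisfies $v(x-a)\ge m-\delta$, with $\delta\ge0$. Then
$$\sigma a-a=p^{m-b}-p^mz,\qquad z\in L,\quad v(z)\ge-\delta .$$
Taking the trace to $L'$ gives $\mathrm{Tr}(z)=1$. Hence $\Delta(L/L')\le\delta$.

By Proposition 1.1 we may take $\delta=2$. We may also take $\delta=\Delta(K_{m+2}/L)$. Indeed, $x$ is fixed modulo $p^{m+2}$ by $G_{K_{m+2}}$, so there is $a'\in K_{m+2}$ with $v(x-a')\ge m$. All conjugates of $a'$ over $L$ are then congruent to $x$ modulo $p^m$. Choose $z'\in K_{m+2}$ of trace $1$ over $L$ and of valuation $-\Delta(K_{m+2}/L)$. Then $a=\mathrm{Tr}_{K_{m+2}/L}(z'a')$ has the required property.

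At each of the $d^2$ steps we therefore have $\Delta(L/L')\le2$ and, by additivity, $\Delta(K_{m+2}/L')\le2\Delta(K_{m+2}/L)$. Both inequalities follow. ∎

### 2.2. Sen's theorem

**Theorem 2.3.** *Let $\rho:G_K\to\mathrm{GL}_d(\mathbf Q_p)$ be a continuous representation. If some $M\in\mathrm{GL}_d(C)$ satisfies $g(M)=M\rho(g)$ for all $g$, then $\rho$ has finite image.*

*Proof.* Put $N=2^{d^2+1}$ and $j=2N$. Multiply $M$ on the left by a matrix over $\overline K$ close to $M^{-1}$, and enlarge $K$ to contain the entries of that matrix. We may thus assume $M\equiv1 \pmod{p^j}$. Then $\rho\equiv1\pmod{p^j}$, and we claim that $\rho=1$.

Suppose not. Then some $\rho(g)-1$ has valuation exactly $n_0\ge j$, and $\rho(g)^{p^i}-1$ has valuation exactly $n_0+i$. Hence $K_{n+1}\ne K_n$ for all $n\ge n_0$. By Lemma 2.1, the numbers
$$\Delta_i=\Delta(K_{n_0+2i+2}/K_{n_0+2i})$$
are positive. Proposition 2.2 gives
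$$\Delta_i\le2d^2\qquad\text{and}\qquad\Delta_i+\dots+\Delta_{i+N}\le2^{d^2}\Delta_{i+N}.$$
The second inequality implies $\Delta_{i+N}\ge2\min(\Delta_i,\dots,\Delta_{i+N-1})$. So the minimum of $N$ consecutive terms never decreases, and it at least doubles every $N$ steps. This contradicts the first inequality. ∎

## 3. The rings $\mathbf B_I$

For a compact interval $I=[s_1,s_2]\subset(0,\infty)$, put $v_I=\min(v_{s_1},v_{s_2})$ and let $\mathbf B_I$ be the completion of $\mathbf A[1/pu]$ for $v_I$. By concavity, $v_s$ extends to $\mathbf B_I$ for every $s\in I$. The group $G_K$ acts continuously by isometries, and $\varphi$ maps $\mathbf B_I$ to $\mathbf B_{I/p}$. The ideals $E^m\mathbf B_I$ are closed, because the $v_s$ are valuations.

In this chapter we describe elements of $\mathbf B_I$ as series in $u$.

### 3.1. Expansions in powers of $u$

The Hahn field $k((u^{\mathbf Q}))$ of series with well-ordered support is complete and algebraically closed (see [Po93]). By Proposition 1.2 there is a continuous $k$-embedding $C^\flat\to k((u^{\mathbf Q}))$ sending $\pi^\flat$ to $u$. We fix one. The leading exponent of $\xi\in C^\flat$ is then $e\,v(\xi)$.

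Consider the series $\sum_{a\in\mathbf Q_{\ge0}}x_au^a$, with $x_a\in\mathcal O_F$, whose support modulo each $p^n$ is well ordered. They form a $p$-adically complete, $p$-torsion-free ring with perfect reduction $k[[u^{\mathbf Q}]]$. This ring is therefore $W(k[[u^{\mathbf Q}]])$. So every $x\in\mathbf A[1/pu]$ has an expansion
$$x=\sum_{a\in\mathbf Q}x_au^a,\qquad x_a\in F,\qquad \varphi(x)_{pa}=\varphi(x_a).$$
For a series, put $w_s(x)=\inf_a(v(x_a)+sa/e)$. For fixed $s$, write $x\sim y$ if $w_s(x-y)>w_s(y)$ or $x=y=0$.

**Lemma 3.1.** *If $\xi\in C^\flat$ has leading term $\gamma u^a$, then $[\xi]\sim[\gamma]u^a$. If $x=\sum p^n[\xi_n]\ne0$, then $w_s(x)=v_s(x)$, and the infimum is attained at one of the exponents $e\,v(\xi_n)$.*

*Proof.* Modulo $p$, the series $[\xi]/([\gamma]u^a)-1$ has well-ordered support in $\mathbf Q_{>0}$. So its $w_s$ is positive, which proves the first assertion. The terms $p^n[\xi_n]$ for which $n+s\,v(\xi_n)$ is minimal have distinct leading exponents $e\,v(\xi_n)$, so they do not cancel. ∎

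We write $v_s$ for $w_s$ from now on. By continuity, elements of $\mathbf B_I$ have expansions, and the same formula computes their valuations. In particular an element is determined by its expansion, and the maps $\mathbf B^+\to\mathbf B_I\to\mathbf B_{I'}$, for $I'\subset I$, are injective.

For $\beta\in\mathbf Q/\mathbf Z$, define the formal series $x^{[\beta]}=\sum_{a\in\beta}x_au^a$. Then
$$v_s(x)=\inf_\beta v_s(x^{[\beta]}),\qquad (Ex)^{[\beta]}=E\,x^{[\beta]}.$$
Each $x^{[\beta]}$ is a $v_I$-limit of finite sums supported in $\beta$. This is clear for $x\in\mathbf A[1/pu]$, and it follows for $x\in\mathbf B_I$ by density.

**Lemma 3.2 (Schwarz lemma).** *Suppose $s_1<1<s_2$. If $x_m\in E^m\mathbf B_I$ and $v_I(x_m)\ge\lambda$ for all $m$, then $v_s(x_m)\to\infty$ for $s_1<s<s_2$.*

*Proof.* Let $f$ be the affine function which agrees with $v_s(E)=\min(1,s)$ at $s_1$ and $s_2$. Concavity of $s\mapsto v_s(x_m/E^m)$ gives
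$$v_s(x_m)\ge\lambda+m\,(\min(1,s)-f(s)).$$
The bracket is positive for $s_1<s<s_2$. ∎

### 3.2. Action of $H$ on $\mathbf B_I$

Let $P$ be the ring of finite sums $\sum x_au^a$ with $a\in\mathbf Z[1/p]$ and $x_a\in F$. The next proof is Tate's averaging argument [Ta67].

**Proposition 3.3.** *The ring $P$ is dense in $\mathbf B_I^H$, and every continuous cocycle $H\to\mathbf B_I$ is a coboundary.*

*Proof.* Let $\overline P$ be the closure of $P$. Call $\sum p^n[\xi_n]\in\mathbf A[1/pu]$ *algebraic* if all the $\xi_n$ are algebraic over $k((\pi^\flat))$. Such elements form a subring. Proposition 1.2 and successive approximation modulo $(p,u)$ give two facts:

- Algebraic elements fixed by an open subgroup of $H$ are dense in $\mathbf B_I$.
- Algebraic elements fixed by $H$ lie in $\overline P$, since their $\xi_n$ lie in the perfect closure of $k((\pi^\flat))$.

Let $H'\subset H$ be an open subgroup, with coset representatives $g_i$. By Galois theory there is an element $\xi\in C^\flat$, algebraic over $k((\pi^\flat))$ and fixed by $H'$, with $\sum g_i(\xi)=1$. Fix $a\in\mathbf Z[1/p]$ with $0<a<e/s_2$. After replacing $\xi$ by a $p^n$-th root, we have $u^a[\xi]\in\mathbf A$. Then $T=\sum g_i[\xi]$ lies in $\overline P$ and $u^a(T-1)\in p\mathbf A$. So $v_I(T-1)>0$, and $T$ is invertible in $\overline P$. The element $\omega=[\xi]/T$ is fixed by $H'$ and satisfies
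$$\textstyle\sum g_i(\omega)=1,\qquad v_I(\omega)\ge-1 .$$

Let $x\in\mathbf B_I^H$, and approximate it by an algebraic $x'$ fixed by some $H'$. The element $\sum g_i(\omega x')=T^{-1}\sum g_i([\xi]x')$ lies in $\overline P$. It differs from $x$ by $\sum g_i(\omega(x'-x))$, which has $v_I\ge v_I(x'-x)-1$. This proves density.

Let $c$ be a cocycle with $v_I(c_h)\ge N$ for all $h\in H$. Take $H'=\{h:v_I(c_h)\ge N+2\}$ and $z=-\sum g_i(\omega)c_{g_i}$. Then $v_I(z)\ge N-1$, and the cocycle relation gives $v_I(c_h-(h-1)z)\ge N+1$ for all $h$. Iterating and summing the corrections proves the second assertion. ∎

### 3.3. Eigenvectors of Frobenius

**Proposition 3.4.** *Let $J=[s_0,ps_0]$ and $\Phi\in\mathrm{GL}_n(\mathbf Q_p)$. If $y\in\mathbf B_J^n$ satisfies $\varphi(y)=\Phi y$ in $\mathbf B^n_{[s_0,s_0]}$, then $y\in(\mathbf B^+)^n$.*

*Proof.* The coefficients satisfy $\varphi(y_a)=\Phi y_{pa}$. If $y_a\ne0$, it follows that $v(y_{p^ia})=O(i)$ as $i\to\infty$. Since $v(y_{p^ia})+s_0p^ia/e$ is bounded below, we get $a\ge0$. So $y$ has no negative exponents.

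Approximate an entry $x$ of $y$ by a finite sum $x'=\sum p^i[\xi_i]$. Let $x''$ be the sum of the terms with $v(\xi_i)<0$. By Lemma 3.1, if $x''\neq0$ then $v_s(x'')$ is attained at a negative exponent. There $x''$ and $x'-x$ have the same coefficient. So $v_J(x'')\ge v_J(x'-x)$, and $x'-x''\in\mathbf A[1/p]$ approximates $x$ as well as $x'$ does.

Thus $y$ has entries in $\mathbf B^+_{s_0}$. The equation $y=\Phi^{-1}\varphi(y)$ then puts them in $\mathbf B^+_{s_0/p^i}$ for every $i$. ∎

## 4. De Rham cocycles

In this chapter we compute the leading term of $\tau-1$ and deduce Theorem 0.3.

### 4.1. The operator $\tau-1$

Throughout this paragraph, $1/p<s<p$. For a nonzero class $\alpha\in\mathbf Z[1/p]/\mathbf Z$ with denominator $p^n$, put $\delta(\alpha)=e/(p^{n-1}(p-1))$. Put also $\delta(0)=e/(p-1)$.

**Lemma 4.1.** *There are units $\gamma_\alpha\in\mathcal O_F^\times$, independent of $s$, such that:*

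1. *$[\varepsilon^a]-1\sim\gamma_\alpha u^{\delta(\alpha)}$ for $a\in\alpha\ne0$;*
2. *$t\sim\gamma_0u^{\delta(0)}E$, and $v_s(t)>1/(p-1)$.*

*Moreover, the classes $\alpha+\delta(\alpha)\in\mathbf Q/\mathbf Z$ are pairwise distinct.*

*Proof.* (1) Put $\xi=\varepsilon^a-1$. Then $v(\xi)=\delta(\alpha)/e\le1/(p-1)$, and the leading term of $\xi$ depends only on $\alpha$. We have $[1+\xi]-1=\sum p^i[\xi_i]$ with $\xi_0=\xi$ and $\xi_i^{p^i}\in\xi\,\mathbf F_p[\xi]$. For $i\ge1$,
$$i+s\,v(\xi_i)-s\,v(\xi)\ \ge\ i-\frac{s(1-p^{-i})}{p-1}\ \ge\ i\Bigl(1-\frac sp\Bigr)>0 .$$
So $[\varepsilon^a]-1\sim[\xi]$, and Lemma 3.1 applies.

(2) The element $[\varepsilon]-1$ is the product of $E$, of $[\varepsilon^{1/p}]-1$ and of a unit of $\mathbf A$. A unit of $\mathbf A$ is $\sim$ a unit of $\mathcal O_F$. Hence $[\varepsilon]-1\sim\gamma_0u^{\delta(0)}E$. Its valuation is $s/(p-1)+\min(1,s)$, which exceeds $1/(p-1)$ because $s>1/p$. It follows that $t\sim[\varepsilon]-1$.

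Finally, suppose $\alpha\ne0$ has denominator $p^n$. Then $v(\delta(\alpha))>-n$, so the elements of $\alpha+\delta(\alpha)$ have $p$-adic valuation exactly $-n$. The elements of $\delta(0)+\mathbf Z$ are $p$-integral. So the class $\alpha+\delta(\alpha)$ determines the denominator of $\alpha$, hence $\delta(\alpha)$, hence $\alpha$. ∎

Let $\partial=u\,d/du$, with $\partial X=1$. It maps $F[u^{\pm1}]\oplus FX$ onto $F[u^{\pm1}]$. For $y\in P\oplus FX$, write $y=\sum_\alpha y^{[\alpha]}$, where the term in $X$ is included in $y^{[0]}$. Define the finite series
$$\mathcal L(y)=\gamma_0u^{\delta(0)}E\,\partial y^{[0]}+\sum_{\alpha\ne0}\gamma_\alpha u^{\delta(\alpha)}y^{[\alpha]}.$$
By Lemma 4.1, its summands are supported in distinct classes modulo $\mathbf Z$. So $v_s(\mathcal L(y))$ is the minimum of their valuations.

**Proposition 4.2.** *For $y\in P\oplus FX$, we have $(\tau-1)y\sim\mathcal L(y)$. Moreover $v_s((g-1)y)\ge v_s(\mathcal L(y))$ for all $g\in G_K$.*

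*Proof.* By the preceding remark, it suffices to treat $y=y^{[\alpha]}$.

If $\alpha\ne0$, then $(g-1)y=\sum y_a([\varepsilon^{a\kappa(g)}]-1)u^a$. Both claims follow from Lemma 4.1(1), since $[\varepsilon^a]-1$ divides $[\varepsilon^{a\kappa(g)}]-1$ in $\mathbf A$.

If $\alpha=0$, the inequality $v_s(t)>1/(p-1)$ gives Taylor's formula
$$(g-1)y=\sum_{n\ge1}\frac{(\kappa(g)t)^n}{n!}\,\partial^ny. \tag{4.1}$$
For $n\ge2$ we have $v_s(t^n/n!)>v_s(t)$ and $v_s(\partial^ny)\ge v_s(\partial y)$. Both claims now follow from Lemma 4.1(2). ∎

**Corollary 4.3.** *We have $(\mathbf B_{[s,s]}\oplus FX)^{G_K}=F$.*

*Proof.* Let $x+bX$ be invariant. Then $x$ is fixed by $H$, so $x=\lim x_n$ with $x_n\in P$ by Proposition 3.3. By Proposition 4.2, $\mathcal L(x_n+bX)\to0$. Hence $b=0$, and every nonconstant coefficient of $x_n$ tends to $0$. ∎

### 4.2. Cocycles on an annulus

Fix
$$I=[5/(4p),\,7/4],\qquad s_0=3/(2p),\qquad J=[s_0,ps_0].$$
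Then $I\subset(1/p,p)$, and the interior of $I$ contains $J$ and $1$.

**Proposition 4.4.** *Let $c:G_K\to\mathbf B_I$ be a continuous cocycle which is a coboundary modulo $E^m$ for every $m\ge1$. Then $c_g=(g-1)y$ for some $y\in\mathbf B_J\oplus FX$.*

*Proof.* By Proposition 3.3 we may subtract a coboundary and assume that $c$ vanishes on $H$. Choose $\lambda\le0$ with $v_I(c_g)\ge\lambda$ for all $g$.

*Step 1: approximate solutions.* Fix $m$, and choose $w\in\mathbf B_I$ with $c_g\equiv(g-1)w\pmod{E^m}$ for all $g$. Since $H$ fixes $E$, the map $h\mapsto E^{-m}(h-1)w$ is a continuous cocycle $H\to\mathbf B_I$. By Proposition 3.3, we can change $w$ by a multiple of $E^m$ so that $H$ fixes it. The same proposition then gives $w=y_m+r_m$ with $y_m\in P$ and $v_I(r_m)\ge m$. Thus
$$z_{m,g}:=c_g-(g-1)r_m-(g-1)y_m\in E^m\mathbf B_I\qquad\text{for all }g. \tag{4.2}$$

*Step 2: a best choice of $y_m$.* If $y\in P\oplus FX$ and $E^m$ divides each summand of $\mathcal L(y)$, then $(g-1)y\in E^m\mathbf B_I$ for all $g$. For $y^{[\alpha]}$ with $\alpha\ne0$, this holds because $g(E)\in E\mathbf A$. For $y^{[0]}$ it follows from (4.1), because $E$ divides $t$ and $E^{m-1}$ divides $\partial y^{[0]}$.

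We now allow $y_m\in P\oplus FX$. Since $\partial$ is onto, we can move each summand of $\mathcal L(y_m)$ freely in its class modulo $E^m$ while keeping (4.2). This class is taken among the finite sums supported in the same $\beta\in\mathbf Q/\mathbf Z$.

Choose each summand with $v_I$ maximal in its class, taking $0$ for the zero class. The maximum exists. Indeed, $v_I$ takes a discrete set of values on these sums. It is bounded above on a nonzero class, because $F[u^{\pm1}]\to F[u]/E^m$ is continuous for $v_1$. Passing to limits of finite sums, we obtain
$$v_I\bigl(\mathcal L(y_m)^{[\beta]}\bigr)\ge v_I\bigl(\mathcal L(y_m)^{[\beta]}+E^mb^{[\beta]}\bigr)$$
for all $b\in\mathbf B_I$ and all $\beta$. Hence
$$v_I(\mathcal L(y_m))\ge v_I(\mathcal L(y_m)+z)\qquad\text{for all }z\in E^m\mathbf B_I. \tag{4.3}$$

*Step 3: a uniform bound.* We claim that $v_I(\mathcal L(y_m))\ge\lambda$. We may assume $\mathcal L(y_m)\ne0$. By Proposition 4.2, the difference $\eta=(\tau-1)y_m-\mathcal L(y_m)$ satisfies $v_I(\eta)>v_I(\mathcal L(y_m))$. Also
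$$\mathcal L(y_m)+z_{m,\tau}=c_\tau-(\tau-1)r_m-\eta .$$
So (4.3) gives $v_I(\mathcal L(y_m))\ge\min(\lambda,v_I(\eta))$, and the claim follows.

*Step 4: convergence.* By Step 3 and Proposition 4.2, $v_I(z_{m,g})\ge\lambda$ for all $m$ and $g$. Lemma 3.2 shows that $(g-1)y_m\to c_g$ for $v_s$, for every $s$ in the interior of $I$.

Taking $g=\tau$ and using Proposition 4.2 again, we see that $\mathcal L(y_m)$ is a Cauchy sequence for these $v_s$. Since $0<\delta(\alpha)\le e/(p-1)$, the sequences $\sum_{\alpha\ne0}y_m^{[\alpha]}$ and $\partial y_m^{[0]}$ are Cauchy as well.

We may drop the constant term of $y_m$. The coefficient of $X$ in $y_m$ is the constant term of $\partial y_m^{[0]}$, so it converges. The rest of $y_m^{[0]}$ is obtained from $\partial y_m^{[0]}$ by dividing the coefficient of $u^a$ by the integer $a$. Since $v(a)=O(\log|a|)$, this operation is continuous from $v_{J'}$ to $v_J$ whenever the interior of $J'$ contains $J$. Take such a $J'$ inside the interior of $I$. Then $y_m$ converges in $\mathbf B_J\oplus FX$, and its limit is the required $y$. ∎

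### 4.3. Cocycles with a Frobenius structure

A map $G_K\to\mathbf B^+[X]$ is called continuous if it has bounded degree in $X$ and continuous coefficients. In $\mathbf B^+_{\rm dR}[X]$, the letter $X$ still denotes an indeterminate.

**Theorem 4.5.** *Let $\Phi\in\mathrm{GL}_n(\mathbf Q_p)$, and let $c:G_K\to\mathbf B^+[X]^n$ be a continuous cocycle with $\varphi(c_g)=\Phi c_g$. If $c$ is a coboundary in $\mathbf B^+_{\rm dR}[X]^n$, then $c_g=(g-1)y$ for some $y\in\mathbf B^+[X]^n$ with $\varphi(y)=\Phi y$.*

*Proof.* We argue by induction on the degree $i$ of $c$ in $X$. The coefficient $c'$ of $X^i$ is a continuous cocycle in $(\mathbf B^+)^n$. It satisfies $\varphi(c'_g)=\Phi'c'_g$, where $\Phi'=p^{-i}\Phi$.

The element $Z=X-\log(u/\pi)$ of $\mathbf B^+_{\rm dR}[X]$ is fixed by $G_K$, and $c'$ is also the coefficient of $Z^i$ in $c$. So $c'$ is a coboundary in $(\mathbf B^+_{\rm dR})^n$. Since $\mathbf A[1/p]$ surjects onto $\mathbf B^+_{\rm dR}/E^m$, Proposition 1.3(1) shows that $c'$ is a coboundary modulo every $E^m$ in $\mathbf B_I^n$. Proposition 4.4 gives
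$$c'_g=(g-1)(x+bX),\qquad x\in\mathbf B_J^n,\quad b\in F^n.$$

The vector $(\varphi-\Phi')(x+bX)$ has entries in $\mathbf B_{[s_0,s_0]}\oplus FX$ and is fixed by $G_K$. By Corollary 4.3 it lies in $F^n$. As $k$ is algebraically closed, $\varphi-\Phi'$ is surjective on $F^n$, by the classical Dieudonné–Manin theorem. After adding a constant to $x$, we therefore have
$$\varphi(x)=\Phi'x,\qquad p\,\varphi(b)=\Phi'b .$$
By Proposition 3.4, $x\in(\mathbf B^+)^n$.

Put $y'=xX^i+bX^{i+1}/(i+1)$. Then $\varphi(y')=\Phi y'$. The coboundary $(g-1)y'$ has degree at most $i$, and its coefficient of $X^i$ is $c'_g$. So $c_g-(g-1)y'$ satisfies the hypotheses of the theorem and has degree less than $i$; it is zero if $i=0$. ∎

## 5. $p$-adic monodromy

In this chapter we combine Theorems 1.4, 2.3 and 4.5.

*Proof of Theorem 0.1.* Let $V$ be de Rham of dimension $d$. Apply Theorem 1.4 to the $G_K$-stable lattice
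$$\Lambda=\mathbf B^+_{\rm dR}\otimes_K\mathbf D_{\rm dR}(V).$$
This is also the lattice that defines Berger's $\mathbf N_{\rm dR}(V)$. Let $\mathbf f$ be a basis of $\mathbf D_{\rm dR}(V)$. Write $\mathbf b=\mathbf fM$ and $g(\mathbf b)=\mathbf b\,U_g$, with $M\in\mathrm{GL}_d(\mathbf B^+_{\rm dR})$ and $U_g\in\mathrm{GL}_d(\mathbf B^+[1/t])$. Then
$$U_g=M^{-1}g(M),\qquad\varphi(U_g)=\Phi^{-1}U_g\Phi. \tag{5.1}$$

*Triangular form.* By (5.1), all the $\varphi^n(U_g)$ have entries in $\mathbf B^+_{\rm dR}$, and the entries of the block $(i,i')$ of $U_g$ satisfy $\varphi^h=p^{a_{i'}-a_i}$. By Proposition 1.3(2), $U_g$ has entries in $\mathbf B^+$ and is block upper triangular. Its diagonal blocks $\rho_i(g)$ have entries in $\mathbf Q_{p^h}\subset K$.

For large $N$, the map $g\mapsto t^NU_g$ is continuous, as one sees by expressing $\mathbf b$ in a basis of $V$. Since the $v_s$ are valuations, $g\mapsto U_g$ is continuous too. In particular each $\rho_i$ is a continuous representation.

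The first $i$ blocks of $\mathbf b$ span a $G_K$-stable subspace of $\mathbf B_{\rm dR}\otimes_K\mathbf D_{\rm dR}(V)$. Such a subspace is defined over $K$, because its reduced echelon basis is fixed by $G_K$. We can therefore choose $\mathbf f$ so that $M$ is block upper triangular. Its diagonal blocks satisfy $g(M_i)=M_i\rho_i(g)$.

*The diagonal blocks.* The matrix $\theta(M_i)$ trivializes $\rho_i$ over $C$. The conjugates $\varphi^n(\rho_i)=\Phi_i^{-n}\rho_i\Phi_i^n$ are then trivial over $C$ as well. The $\mathbf Q_p$-representation underlying $\rho_i$ becomes $\bigoplus_{0\le n<h}\varphi^n(\rho_i)$ over $\mathbf Q_{p^h}$, so it is $C$-admissible. By Theorem 2.3 it has finite image.

Replace $K$ by a finite extension on which all the $\rho_i$ are trivial, and define $\pi$, $u$ and $X$ for this new field. Now the $M_i$ have entries in $K$. After changing $\mathbf f$, we have $M_i=1$.

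*The other blocks.* For $j\ge1$, let $\mathcal U_j$ be the group of block upper unitriangular matrices whose blocks $(i,i')$ vanish for $0<i'-i<j$. We show by induction on $j$ that $\mathbf B^+[1/t][X]\otimes V$ has a basis $\mathbf b$ with the following properties:

- $\varphi(\mathbf b)=\mathbf b\,\Phi$;
- the cocycle $U$ of $\mathbf b$ is continuous, with values in $\mathcal U_j(\mathbf B^+[X])$;
- (5.1) holds for some $M\in\mathcal U_j(\mathbf B^+_{\rm dR}[X])$.

We have just done the case $j=1$. Given such a basis for $j$, let $c_g$ and $x$ be the $j$-th block superdiagonals of $U_g$ and $M$. By (5.1),
$$c_g=(g-1)x,\qquad\varphi(c_g)=\Phi^{-1}c_g\Phi .$$
Apply Theorem 4.5, with conjugation by $\Phi$ as the linear map. It gives a matrix $y$ over $\mathbf B^+[X]$, supported on the same superdiagonal, with $c_g=(g-1)y$ and $\varphi(y)=\Phi^{-1}y\Phi$. The matrix $x-y$ is fixed by $G_K$. So the basis $\mathbf b(1+y)^{-1}$ and the matrix $(1+x-y)^{-1}M(1+y)^{-1}$ have the three properties for $j+1$.

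Since $\mathcal U_r=\{1\}$, we end with a basis of $\mathbf B^+[1/t][X]\otimes V$ fixed by $G_K$. Thus $V$ is semi-stable over the finite extension chosen above. ∎

## Diagram of rings and index of notation

All the maps below are injective and commute with $G_K$.
$$\mathbf A[1/p]\to\mathbf B^+\to\mathbf B_I\to\mathbf B_J\to\mathbf B_{[s_0,s_0]},\qquad\mathbf B^+\to\mathbf B^+_{\rm dR},\qquad\mathbf B^+[1/t][X]\to\mathbf B_{\rm st}.$$
In [Be02], the rings $\mathbf A$ and $\mathbf B^+$ are written $\widetilde{\mathbf A}^+$ and $\widetilde{\mathbf B}^+_{\rm rig}$.

| Notation | Defined in |
|---|---|
| $\varepsilon,\ \pi^\flat,\ \kappa,\ \tau,\ H$ | §1.1 |
| $\mathbf A,\ u,\ t,\ E,\ v_s,\ \mathbf B^+,\ X$ | §1.2 |
| $\Delta$ | §2.1 |
| $v_I,\ \mathbf B_I,\ x_a,\ x^{[\beta]},\ \sim,\ P$ | Chapter 3 |
| $\delta(\alpha),\ \partial,\ \mathcal L$ | §4.1 |
| the intervals $I$ and $J$, and $s_0$ | §4.2 |
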